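\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\mast}{\mathrm{mast}}
\newcommand{\mcb}{\mathcal{B}}

\title{The maximum agreement subtree problem\\ and the Pell numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mast(n)$ be the largest integer $k$ such that any two binary
phylogenetic trees on the same $n$ leaves have a common subtree on $k$
leaves. Martin and Thatte proved that $\mast(n)=\Omega(\sqrt{\log n})$,
and Markin proved that $\mast(n)=\Theta(\log n)$. We show that
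$\mast(n)=\log_{1+\sqrt2}n+O(1)$. More precisely, the largest $n$ with
$\mast(n)\le k$ is $(1+o(1))P_k$, where $P_k$ is the $k$-th Pell number.
This determines $\mast(n)$ to within one for all large $n$, and exactly
for almost all $n$. We first treat the case in which one of the trees is
a caterpillar, where the threshold is exactly $P_k$ for every $k$. We
then reduce the general case to this one, losing only a vanishing
fraction of the leaves. We conjecture that the threshold is exactly
$P_k$ in general.
\end{abstract}

\section{Preliminaries}

Trees are binary throughout, and logarithms have base $2$ unless another
base is shown.

\subsection{Unrooted phylogenetic trees}

A \emph{phylogenetic tree} $T$ has internal vertices of degree $3$ and a
set $L(T)$ of distinctly labelled leaves. For $X\subseteq L(T)$, the
\emph{restriction} $T|X$ is obtained from the subtree spanned by $X$ by
suppressing vertices of degree $2$. We call $X$ an \emph{agreement set}
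of $T_1$ and $T_2$ if there is a label-preserving isomorphism between
$T_1|X$ and $T_2|X$. The largest size of an agreement set is denoted by
$\mast\{T_1,T_2\}$, and $\mast(n)$ is its minimum over all pairs of trees
on the same $n$ leaves. Since $\mast(n)$ is non-decreasing, it is
determined by the thresholds
\[
N(k)\coloneqq\max\{n\colon \mast(n)\le k\}.
\]

Kubicka, Kubicki and McMorris~\cite{kkm} showed that $\mast(n)$ is
$\Omega(\sqrt{\log\log n})$ and $O(\log n)$. The lower bound was raised
to $\Omega(\log\log n)$ by Steel and Sz\'ekely~\cite{ss}, to
$\Omega(\sqrt{\log n})$ by Martin and Thatte~\cite{mt}, and to
$\Omega(\log n)$ by Markin~\cite{markin}. Markin's proof gives
$\mast(n)\ge\frac1{48}\log n$ for large $n$, while comparing a
caterpillar with a balanced tree gives $\mast(n)\le 2\log n+O(1)$. We
know of no later improvement; see~\cite{currie} for a recent account.
This leaves the following question.

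\begin{problem}\label{prob}
Does $\mast(n)/\log n$ converge, and if so, what is the limit?
\end{problem}

Put $\gamma\coloneqq1+\sqrt2$. The \emph{Pell numbers}
$1,2,5,12,29,70,\dots$ are defined by $P_1=1$, $P_2=2$ and
$P_k=2P_{k-1}+P_{k-2}$. They satisfy $\gamma^{k-2}\le P_k\le\gamma^{k-1}$.
Our main result, Theorem~\ref{thm:main}, states that
\[
P_k\le N(k)\le\Bigl(1+O\Bigl(\frac{\log k}{\sqrt k}\Bigr)\Bigr)P_k .
\]
In particular $\mast(n)=\log_\gamma n+O(1)$, and the limit in
Problem~\ref{prob} is $1/\log\gamma=0.786\ldots$. When one of the trees
is a caterpillar, Theorem~\ref{thm:cat} gives the exact answer for every
$n$.

We use two classical results. By the Erd\H{o}s--Szekeres
theorem~\cite{es35}, a sequence of more than $k^2$ distinct numbers has a
monotone subsequence of length $k+1$. By K\H{o}nig's theorem, if a
bipartite graph has no matching with $m+1$ edges, then some set of at most
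$m$ vertices covers all of its edges.

\subsection{Rooted phylogenetic trees}

A \emph{rooted} tree is a single leaf, or a tree $S\circ S'$ obtained by
joining a new root to the roots of two rooted trees $S$ and $S'$.
Suppressing the root gives its \emph{unrooted version}. A \emph{clade} is
the subtree formed by a vertex and its descendants. The restriction of a
rooted tree to $X$ is rooted at the most recent common ancestor of $X$,
and a \emph{rooted agreement set} is defined by requiring the isomorphism
to preserve the root. A \emph{rooted caterpillar} is a rooted tree in
which every internal vertex has a leaf as a child, and a
\emph{caterpillar} is the unrooted version of such a tree.

Deleting an edge of an unrooted tree leaves two \emph{branches}, each of
which we root at its end of the deleted edge. The resulting bipartition
of the leaves is a \emph{split}. We identify branches and clades with
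their leaf-sets when convenient. Every proper clade of a rooted tree is a
branch of its unrooted version.

A \emph{box} of $T_1$ and $T_2$ is a pair $\mcb=(H_1,H_2)$, where $H_i$ is
a branch of $T_i$. Its \emph{leaves} are those in $H_1\cap H_2$, and
$r(\mcb)$ is the largest size of a rooted agreement set of $H_1$ and
$H_2$. Several boxes are \emph{parallel} if their first members are
pairwise disjoint and their second members are pairwise disjoint. A
single leaf may be viewed as a box with $r=1$.

\begin{prop}\label{prop:join}
Let $\mcb_1,\dots,\mcb_m$ be parallel boxes, and let $z_i$ be a leaf of
$\mcb_i$. If $\{z_1,\dots,z_m\}$ is an agreement set, as it always is when
$m\le3$, then $\mast\{T_1,T_2\}\ge\sum_i r(\mcb_i)$. Likewise, two rooted
trees with two parallel boxes $\mcb_1,\mcb_2$ made of clades have a rooted
agreement set of size $r(\mcb_1)+r(\mcb_2)$.
\end{prop}

\begin{proof}
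Take a largest rooted agreement set in each box. In either tree, the
restriction to their union is obtained from the restriction to
$\{z_1,\dots,z_m\}$ by replacing each $z_i$ with a rooted tree, and these
rooted trees are the same for $T_1$ and $T_2$.
\end{proof}

\section{When one of the trees is a caterpillar}\label{sec:cat}

Lower bounds of order $\log n$ for this case go back
to~\cite{ss,mt}. An \emph{ordered tree} is a tree with a linear order on
its leaves. Leaves $y_1<\dots<y_m$ form a \emph{chain} if, for each
$i<m$, some edge separates $\{y_1,\dots,y_i\}$ from
$\{y_{i+1},\dots,y_m\}$. If $T_1$ is a caterpillar and we order the leaves
as they occur along $T_1$, then the agreement sets of $T_1$ and $T_2$ are
exactly the chains of $T_2$. Any set of at most three leaves is a chain,
and so is any subset of a chain. A split of the restriction to a chain
either separates an initial segment from the rest or separates a single
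leaf from the rest.

In a rooted ordered tree, leaves $y_1<\dots<y_m$ form a \emph{rising
comb} if, for each $i<m$, some clade contains $y_{i+1},\dots,y_m$ and none
of $y_1,\dots,y_i$. A \emph{falling comb} is a rising comb for the
reversed order. Combs are chains, and two leaves always form a comb of
both kinds. The following observation and its mirror image will be used
without comment. If a branch $H$ meets a chain in a non-empty proper
final segment, then this segment is a rising comb of $H$, and we get
another chain by replacing it with any rising comb of $H$ whose leaves
exceed the rest of the chain.

\subsection{The rooted case}

Let $D(1,1)=1$, let $D(a,b)=0$ if $a\le0$ or $b\le0$, and otherwise let
\[
D(a,b)=D(a-1,b)+D(a,b-1)+D(a-1,b-1).
\]
These are the Delannoy numbers with shifted indices. They are symmetric
and non-decreasing in each argument. When $k$ is understood, we write
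\[
d_t\coloneqq D(k+1-t,t)\qquad(1\le t\le k),
\]
so that $d_t=d_{k+1-t}$.

\begin{lem}\label{lem:numbers}
For positive integers $a,b,k$, the following hold.
\begin{enumerate}[(i)]
\item $d_1+\dots+d_k=P_k$ and $\max_t d_t=O(P_k/\sqrt k)$.
\item $D(a,b)\le\gamma^{a+b-2}$.
\item $D(a,k)\le(9k/a)^a$ if $a\le k$.
\item $D(a,b)\le2.24^k$ if $a\le k/3$ and $a+b\le k+1$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomials $u_k(z)=\sum_t d_tz^{t-1}$ satisfy $u_1=1$, $u_2=1+z$ and
$u_k=(1+z)u_{k-1}+zu_{k-2}$. Hence $u_k(1)=P_k$. For $|\theta|\le\pi$ and
$c=\cos(\theta/2)$, induction gives
$|u_k(e^{i\theta})|\le(c+\sqrt{1+c^2})^{k-1}$. Since
$c+\sqrt{1+c^2}\le\gamma e^{-\varepsilon\theta^2}$ for an absolute constant
$\varepsilon>0$, we have
$d_t\le\frac1{2\pi}\int_{-\pi}^{\pi}|u_k(e^{i\theta})|\,d\theta
=O(\gamma^k/\sqrt k)$.

If $\xi,\eta>0$ and $\xi+\eta+\xi\eta=1$, then induction gives
$D(a,b)\le\xi^{1-a}\eta^{1-b}$. For (ii), take $\xi=\eta=1/\gamma$. For
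(iii), take $\xi=a/(3k)$, so that
$1/\eta=(1+\xi)/(1-\xi)\le e^{3\xi}$. For (iv), take $\xi=1/4$ and
$\eta=3/5$, which gives $D(a,b)\le(100/9)^{k/3}$.
\end{proof}

Given an unrooted ordered tree $S$, to \emph{substitute} rooted ordered
trees $S_z$ for its leaves $z$ is to identify each $z$ with the root of
$S_z$. The leaves of $S_z$ take the place of $z$ in the order.

\begin{lem}\label{lem:subst}
Suppose that the rising and falling combs of $S_z$ have at most $a_z$ and
$b_z$ leaves, respectively. After substitution, every chain either lies
in a single $S_z$ or has at most $b_{z_1}+(m-2)+a_{z_m}$ leaves, for some
chain $z_1<\dots<z_m$ of $S$ with $m\ge2$.
\end{lem}

\begin{proof}
Let the chain $W$ meet precisely $S_{z_1},\dots,S_{z_m}$, where
$z_1<\dots<z_m$ and $m\ge2$. Choosing one leaf of $W$ in each of these
trees shows that the $z_i$ form a chain. Each $W\cap S_{z_i}$ is one side
of a split of $W$. It is therefore a single leaf if $1<i<m$, a falling
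comb if $i=1$, and a rising comb if $i=m$.
\end{proof}

\begin{lem}\label{lem:rooted}
A rooted ordered tree whose rising and falling combs have at most $a$ and
$b$ leaves, respectively, has at most $D(a,b)$ leaves. For all $a,b\ge1$,
equality is attained by a tree $\Delta(a,b)$ whose chains have at most
$a+b-1$ leaves.
\end{lem}

\begin{proof}
We use induction on $a+b$. We may assume that there are at least two
leaves, so that $a,b\ge2$. Say that a set of leaves has \emph{type}
$(a',b')$ if its rising and falling combs have at most $a'$ and $b'$
leaves. Write the tree as $U_1\circ U_2$, with the smallest leaf in $U_1$.
A leaf on one side of the root extends every rising comb of larger
leaves, and every falling comb of smaller leaves, on the other side.

If the largest leaf is in $U_2$, then $U_1$ has type $(a,b-1)$ and $U_2$
has type $(a-1,b)$. Otherwise $U_2$ has type $(a-1,b-1)$. In that case fix
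$z\in U_2$. The leaves of $U_1$ smaller than $z$ have type $(a,b-1)$, and
those larger than $z$ have type $(a-1,b)$. The upper bound follows in both
cases.

Let $\Delta(a,b)$ be a single leaf if $a=1$ or $b=1$. Otherwise let
$\Delta(a,b)=(\Delta^-\circ\Delta^+)\circ\Delta^0$, where
\[
\Delta^-=\Delta(a,b-1),\qquad \Delta^0=\Delta(a-1,b-1),\qquad
\Delta^+=\Delta(a-1,b),
\]
and order the leaves so that $\Delta^-<\Delta^0<\Delta^+$. This tree has
$D(a,b)$ leaves. If a rising comb is not contained in one of the three
parts, then all of its leaves but the smallest lie in $\Delta^0$, or all
of them but the smallest lie in $\Delta^+$. So it has at most $a$ leaves.
Falling combs are symmetric. By Lemma~\ref{lem:subst}, a chain that meets
more than one part has at most $(b-1)+1+(a-1)$ leaves. The other chains
are bounded by induction.
\end{proof}

We also need a version for trees that are almost caterpillars. Let $\Pi$
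be a path between two leaves of $T_1$, directed from left to right. The
components of $T_1-V(\Pi)$ are the \emph{blocks} of $\Pi$. They are
branches, and they are ordered along $\Pi$. Let $T_1^{\rightarrow}$ and
$T_1^{\leftarrow}$ denote $T_1$ rooted by subdividing the first and the
last edge of $\Pi$, respectively.

\begin{lem}\label{lem:blocks}
Let $T_2$ be rooted, and let $U$ be a set of common leaves of $T_1$ and
$T_2$, each lying in a block of $\Pi$ with at most $s$ leaves. Suppose
that the rooted agreement sets contained in $U$ have size at most $a\ge1$
for $T_1^{\rightarrow}$ and $T_2$, and at most $b\ge1$ for
$T_1^{\leftarrow}$ and $T_2$. Then $|U|\le D(a,b)+s(2^{a+b}-3)$.
\end{lem}

\begin{proof}
We use induction on $a+b$, and now say that $U$ has type $(a,b)$. The
bound is clear if $U$ lies in one block. Otherwise $a,b\ge2$. Let $B^-$
and $B^+$ be the first and last blocks meeting $U$, and choose
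$u^\pm\in U\cap B^\pm$. Write $T_2|U=U_1\circ U_2$ with $u^-\in U_1$. By
Proposition~\ref{prop:join}, one or two leaves from a single block, on one
side of the root of $T_2|U$, extend any rooted agreement set for
$T_1^{\rightarrow}$ that lies in later blocks and on the other side of
the root. The mirror statement holds for $T_1^{\leftarrow}$.

\emph{Case 1: $u^+\in U_2$.} Then $U_1\setminus B^+$ has type $(a,b-1)$
and $U_2\setminus B^-$ has type $(a-1,b)$. At most $2s$ leaves remain, so
$|U|-D(a,b)\le2s(2^{a+b-1}-3)+2s$.

\emph{Case 2: $u^+\in U_1$.} Then $U_2'=U_2\setminus(B^-\cup B^+)$ has
type $(a-1,b-1)$. Choose a block $B$ that maximizes
$j=\min\{2,|B\cap U_2|\}$. The leaves of $U_1$ before $B$ have type
$(a,b-j)$, and those after $B$ have type $(a-j,b)$. (A set whose type
contains a zero is empty.) At most $3s$ leaves lie outside these three
sets. If $j=1$, then $U_2'$ has at most one leaf in each block, so
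$|U_2'|\le D(a-1,b-1)$ by Lemma~\ref{lem:rooted}, and
$|U|-D(a,b)\le2s(2^{a+b-1}-3)+3s$. If $j=2$, then
$|U|-D(a,b)\le3s(2^{a+b-2}-3)+3s$.

Each of the three bounds is at most $s(2^{a+b}-3)$.
\end{proof}

\subsection{The unrooted case}

The induction in the next proof is modelled on the cups-and-caps argument
of Erd\H{o}s and Szekeres~\cite{es35}. The construction is modelled on
their construction of point sets without large convex
polygons~\cite{es61}.

\begin{thm}\label{thm:cat}
For $k\ge1$, the largest number of leaves in an ordered tree with no chain
of $k+1$ leaves is $P_k$. Equivalently, there are a caterpillar $T_1$ and
a tree $T_2$ on the same $n$ leaves with $\mast\{T_1,T_2\}\le k$ if and
only if $n\le P_k$.
\end{thm}

\begin{proof}
Take any ordered tree with leaves $z_1<\dots<z_k$, and substitute
$\Delta(k+1-t,t)$ for $z_t$. The result has $\sum_t d_t=P_k$ leaves. A
chain inside one part has at most $k$ leaves. By Lemma~\ref{lem:subst}, a
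chain that starts in part $i$ and ends in part $j>i$ has at most
$i+(j-i-1)+(k+1-j)=k$ leaves.

We prove the upper bound by induction on $k$. It is trivial for $k\le2$.
For $k=3$, we must find a chain of four leaves in a tree on
$\{1,\dots,6\}$. If there is a split into two triples, take the two
smallest leaves of the triple with the smaller middle leaf and the two
largest leaves of the other triple. Otherwise the leaves form three
sibling pairs. Take the pair containing $3$, together with $\{5,6\}$ if
the sibling of $3$ is at most $4$, and with $\{1,2\}$ if not.

Now let $k\ge4$, and let $T$ have no chain of $k+1$ leaves. Let $V^-$ be
the set of smallest leaves of chains of size $k$, and let $V^+$ be the set
of largest leaves of such chains. Neither $L(T)\setminus V^-$ nor
$V^-\setminus V^+$ contains a chain of size $k$. We shall show that
$V^-\cap V^+$ contains no chain of size $k-1$. It then follows that
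$|L(T)|\le2P_{k-1}+P_{k-2}=P_k$.

\begin{claim}\label{claim}
Let $y<y'$, where $y\in V^+$ and $y'\in V^-$. Let $H\ni y$, $H'\ni y'$ and
$H_0$ be the three branches at an internal vertex of the path from $y$ to
$y'$. Then $H'$ contains a leaf larger than $y'$, or $H$ contains two
leaves larger than $y'$.
\end{claim}

Suppose not, and take a chain $y'=w_1<\dots<w_k$. None of $w_2,\dots,w_k$
is in $H'$, and at most one is in $H$. If all of them are in $H_0$, then
$y,w_1,\dots,w_k$ is a chain, which is too long. So exactly one $w_j$ is
in $H$. Then $\{w_1,w_j\}$ is a side of a split of the chain, which forces
$j=2$. If $H$ had a leaf $y''\ne y$ with $y''<y'$, then
$\{y,y'',w_1,w_3,\dots,w_k\}$ would be a chain of size $k+1$. Hence
$H=\{y,w_2\}$. But then $w_2$ extends every chain that ends in $y$,
contrary to $y\in V^+$. This proves the claim. Its mirror image holds by
symmetry.

Suppose that $y_1<\dots<y_{k-1}$ is a chain in $V^-\cap V^+$.

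\emph{Case 1: $k\ge5$.} Apply Claim~\ref{claim} to $y=y_{k-2}$ and
$y'=y_{k-1}$, at the vertex where the paths between the last three leaves
meet. In both outcomes, the branch $H\circ H'$ contains a rising comb of
three leaves, none of them smaller than $y_{k-2}$. We may replace
$y_{k-2},y_{k-1}$ with this comb. Symmetrically, we may replace $y_1,y_2$
with a falling comb of three leaves, none of them larger than $y_2$. Since
$k-1\ge4$, the two replacements take place in disjoint branches. Making
both of them gives a chain of size $k+1$, a contradiction.

\emph{Case 2: $k=4$.} Let $H_i\ni y_i$ be the branches at the vertex where
the paths between $y_1,y_2,y_3$ meet. Let (R) be the statement that $H_3$
has a leaf larger than $y_3$, and (L) the statement that $H_1$ has a leaf
smaller than $y_1$. By Claim~\ref{claim}, if (R) fails, then each of $H_1$
and $H_2$ has two leaves larger than $y_3$. Similarly, if (L) fails, then
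each of $H_2$ and $H_3$ has two leaves smaller than $y_1$. We obtain a
chain of five leaves by taking two small leaves from one branch, a middle
leaf from a second, and two large leaves from the third. Use
$(H_1,y_2,H_3)$ if both statements hold, $(H_1,y_3,H_2)$ if only (L)
holds, $(H_2,y_1,H_3)$ if only (R) holds, and $(H_3,y_2,H_1)$ if neither
holds. This is again a contradiction.
\end{proof}

\begin{cor}\label{cor:range}
Let $1\le a,b\le k$ and $a+b\ge k+1$. If the chains, rising combs and
falling combs of a rooted ordered tree $T$ have at most $k$, $a$ and $b$
leaves, respectively, then $|L(T)|\le\sum_{t=k+1-a}^{b}d_t$.
\end{cor}

\begin{proof}
Take any ordered tree with leaves
$z_1<\dots<z_{k-a}<z_*<z_{b+1}<\dots<z_k$. Substitute $T$ for $z_*$ and
$\Delta(k+1-t,t)$ for each $z_t$. By Lemma~\ref{lem:subst}, a chain from
part $i$ to $T$ has at most $i+(k-a-i)+a=k$ leaves, and a chain from $T$
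to part $j$ has at most $b+(j-b-1)+(k+1-j)=k$ leaves. There are at most
$j-i-1$ parts between parts $i$ and $j$, so the remaining chains also have
at most $k$ leaves. By Theorem~\ref{thm:cat}, the whole tree has at most
$P_k=\sum_t d_t$ leaves.
\end{proof}

\begin{cor}\label{cor:weighted}
Let $i,j\ge1$. Suppose that each leaf $z$ of an ordered tree $S$ carries
integers $a_z\ge j$ and $b_z\ge i$ with $a_z+b_z\le k+1$, and that
\begin{equation}\label{eq:adm}
b_{z_1}+(m-2)+a_{z_m}\le k
\end{equation}
for every chain $z_1<\dots<z_m$ with $m\ge2$. Then
$\sum_zD(a_z,b_z)\le\sum_{t=i}^{k+1-j}d_t$.
\end{cor}

\begin{proof}
Substitute $\Delta(a_z,b_z)$ for each $z$. The chains of the resulting
tree have at most $k$ leaves. Root it on an edge of $S$, or keep the
existing root if $S$ is a single leaf. A rising comb that meets the parts
$z_1<\dots<z_m$ has only one leaf in each part other than the last, and
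these $z$'s form a chain. So its size is at most
$(m-1)+a_{z_m}\le k+1-b_{z_1}\le k+1-i$. Similarly, falling combs have at
most $k+1-j$ leaves. Now apply Corollary~\ref{cor:range}.
\end{proof}

\section{General binary trees}

The plan is to show that, if two trees have small agreement sets and
nearly as many leaves as possible, then almost every leaf lies close to a
fixed path of $T_1$ or to a fixed path of $T_2$. Both kinds of leaves may
occur. We shall exchange pieces of the two trees so that only one kind
remains, and then apply Corollary~\ref{cor:weighted}.

\subsection{A decomposition of the leaf-set}

Markin~\cite{markin} also studies the subtrees hanging from long paths,
and Lemma~\ref{lem:rootedlarge} below is a variant of his dichotomy
between rooted and unrooted agreement. The use of the Erd\H{o}s--Szekeres
theorem to compare caterpillars follows~\cite{ss,mt}.

Let $T_1$ and $T_2$ be rooted trees on the same $n$ leaves, and suppose
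that their unrooted versions have no agreement set of size $k+1$. Fix
parameters $2\le M\le n$ and $\sigma\ge1$. A \emph{bunch} is a maximal
clade with at most $n/M$ leaves. The bunches of each tree partition the
leaves. A bunch is \emph{large} if it has at least $n/(M^3k^2)$ leaves,
and \emph{tiny} if it has at most $M^4k^2\sigma$ leaves. Let $X$ be the
set of leaves whose bunch in $T_1$ is tiny and whose bunch in $T_2$ is
large. Define $Y$ in the same way with the trees interchanged.

\begin{lem}\label{lem:decomp}
The bunches of each tree can be divided into at most $M$ families so that
leaves chosen from distinct bunches of one family induce a rooted
caterpillar in that tree. If there are no $K$ parallel boxes of clades
with at least $\sigma$ leaves each, then at most $(K+3)n/M$ leaves lie
outside $X\cup Y$.
\end{lem}

\begin{proof}
The minimal clades with more than $n/M$ leaves are disjoint, so there are
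fewer than $M$ of them. The parent of each bunch lies on the path from the
root to one of these clades. Assigning each bunch to such a path gives the
families.

Fix one family in each tree. Consider the bipartite graph on their bunches
that are not large, with two bunches adjacent if they share a leaf. A
matching with $k^2+1$ edges would give $k^2+1$ leaves on which both trees
are caterpillars, and the Erd\H{o}s--Szekeres theorem would give an
agreement set of size $k+1$. So the edges are covered by at most $k^2$
bunches, which contain at most $n/M^3$ leaves. Summing over the pairs of
families, at most $n/M$ leaves lie in no large bunch.

Every other leaf outside $X\cup Y$ lies in a large bunch of one tree and
in a bunch of the other tree that is not tiny. There are at most
$2\cdot M^3k^2\cdot n/(M^4k^2\sigma)=2n/(M\sigma)$ such pairs of bunches.
The pairs that share fewer than $\sigma$ leaves account for at most $2n/M$
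leaves. The remaining pairs contain no matching of size $K$, so they are
covered by fewer than $K$ bunches, and account for at most $Kn/M$ leaves.
\end{proof}

\begin{lem}\label{lem:rootedlarge}
Let $k$ be sufficiently large. If $\mast\{T_1,T_2\}\le k$, then every box
$\mcb$ with at least $1.03^k$ leaves has $r(\mcb)>k/1000$.
\end{lem}

\begin{proof}
For $0\le r\le k$, let $R(r)$ be the supremum of the number of leaves in a
pair of rooted trees, on a common leaf-set, whose rooted agreement sets
have size at most $r$ and whose unrooted agreement sets have size at most
$k$. Thus $R(0)=0$. We show that
\begin{equation}\label{eq:R}
R(r)+1\le10^6k^2D(r,k)\bigl(R(\lfloor r/2\rfloor)+1\bigr)\qquad(1\le r\le k).
\end{equation}
Take such a pair with $n\ge10$ leaves, and put
$\sigma=R(\lfloor r/2\rfloor)+1$, which is finite by induction. By
Proposition~\ref{prop:join}, there are no two parallel boxes of clades
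with at least $\sigma$ leaves each. By Lemma~\ref{lem:decomp} with $K=2$
and $M=10$, we may assume that $|X|\ge n/4$. Some family of $T_1$ then
contains at least $n/(4\cdot10^5k^2\sigma)$ tiny bunches. Choose one leaf
from each. These leaves induce a rooted caterpillar in $T_1$, and we order
them from its root downwards. Their rising combs in $T_2$ are rooted
agreement sets, and their falling combs are unrooted agreement sets. By
Lemma~\ref{lem:rooted} there are at most $D(r,k)$ of these leaves, and
\eqref{eq:R} follows.

Iterate \eqref{eq:R} from $r=\lfloor k/1000\rfloor$, using
Lemma~\ref{lem:numbers}(iii) and the fact that $(9k/x)^x$ is increasing
for $0<x\le k$. We obtain
\[
R(\lfloor k/1000\rfloor)\le(10^6k^2)^{1+\log k}
\prod_{j\ge0}(9000\cdot2^j)^{k/(1000\cdot2^j)}
=(10^6k^2)^{1+\log k}\,18000^{k/500}.
\]
Since $18000^{1/500}<1.02$, this is less than $1.03^k$ for large $k$.
\end{proof}

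From here until Theorem~\ref{thm:main}, we assume that $k$ is sufficiently
large and that $T_1$ and $T_2$ are unrooted trees on the same $n$ leaves,
with
\begin{equation}\label{eq:standing}
\mast\{T_1,T_2\}\le k\qquad\text{and}\qquad P_k\le n\le2P_k.
\end{equation}
All implied constants are absolute. Put
\[
\mu\coloneqq n/k^2,\qquad s\coloneqq1.04^k .
\]
Since $\mast(n)$ tends to infinity~\cite{kkm,mt}, there is a constant $K$
with $\mast(K)\ge1000$. By Lemma~\ref{lem:rootedlarge} and
Proposition~\ref{prop:join}, there are no $K$ parallel boxes with at least
$1.03^k$ leaves each. Root both trees on arbitrary edges, and apply
Lemma~\ref{lem:decomp} with $M=k^2$ and $\sigma=1.03^k$. Then:
\begin{itemize}
\item all but $O(\mu)$ leaves lie in $X\cup Y$;
\item every bunch has at most $\mu$ leaves, and every tiny bunch has at
most $s$ leaves;
\item each tree has at most $k^8$ large bunches, each with at least
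$n/k^8>s$ leaves.
\end{itemize}
For $z\in X$, let $C(z)$ be its bunch in $T_2$, and for $z\in Y$, let
$C(z)$ be its bunch in $T_1$. We call $C(z)$ \emph{the} bunch of $z$. No
bunch is both large and tiny. So $X$ and $Y$ are disjoint, and $C(z)$
meets only one of them.

\begin{lem}\label{lem:third}
If a box $\mcb$ contains at least $n/k^{12}$ leaves of $X$, or at least
$n/k^{12}$ leaves of $Y$, then $r(\mcb)>k/3$. Consequently, no three such
boxes are parallel.
\end{lem}

\begin{proof}
Suppose that $\mcb=(H_1,H_2)$ contains that many leaves of $X$. Taking one
of them from each of many tiny bunches in one family, we find at least
$n/(k^{14}s)$ leaves of $\mcb$ that induce a caterpillar in $T_1$.
Wherever a caterpillar is rooted, at least half of its leaves induce a
rooted caterpillar. So at least $n/(2k^{14}s)$ leaves of $\mcb$ induce a
rooted caterpillar in $H_1$. Order them from its root downwards, and apply
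Corollary~\ref{cor:range} to the restriction of $H_2$, with $a=r(\mcb)$
and $b=k$. If $r(\mcb)\le k/3$, then Lemma~\ref{lem:numbers}(iv) gives
$n\le2k^{15}(1.04\cdot2.24)^k$. This is impossible, since
$1.04\cdot2.24<\gamma$. The last assertion follows from
Proposition~\ref{prop:join}.
\end{proof}

\begin{lem}\label{lem:paths}
There are leaf-to-leaf paths $\Pi_1$ in $T_1$ and $\Pi_2$ in $T_2$ such
that the following holds after $O(\mu)$ leaves are deleted from $X$ and
$Y$. Each $x\in X$ lies in a block of $\Pi_1$ with at most $s$ leaves, and
$C(x)$ lies in a block of $\Pi_2$. The same holds for $Y$, with $\Pi_1$
and $\Pi_2$ interchanged.
\end{lem}

\begin{proof}
If $|X|<9\mu$, delete all of $X$ and choose $\Pi_1$ arbitrarily.
Otherwise, call a branch of $T_1$ \emph{heavy} if it contains at least
$3\mu$ leaves of $X$. Some edge has at least a third of $X$ on each side,
so there are two disjoint heavy branches. There are not three. Indeed,
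for each of three such branches in turn, we could choose a large bunch of
$T_2$, not chosen before, that shares at least $\mu/k^8$ leaves of $X$
with it. This would contradict Lemma~\ref{lem:third}.

Let $H$ and $H'$ be disjoint heavy branches that are minimal under
inclusion, and let $\Pi_1$ join a leaf of $H$ to a leaf of $H'$. Each
block of $\Pi_1$ is properly contained in $H$ or $H'$, or is disjoint from
both. Hence no block is heavy.

Call a block \emph{wide} if it meets $X$ and has more than $s$ leaves. All
blocks but at most one are clades. A wide block that is a clade properly
contains a tiny bunch, and so has more than $\mu$ leaves. Thus there are
at most $k^2+1$ wide blocks. Join a wide block to a large bunch of $T_2$
if they share at least $n/k^{12}$ leaves of $X$. By Lemma~\ref{lem:third},
this bipartite graph has no matching of size three. Its edges are
therefore covered by two vertices, and account for at most $6\mu$ leaves
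of $X$. The non-adjacent pairs account for at most
$(k^2+1)k^8n/k^{12}\le2\mu$ leaves of $X$. Delete from $X$ the leaves in
wide blocks and the ends of $\Pi_1$.

Construct $\Pi_2$ from $Y$ in the same way. Finally, delete from $X$ the
leaves in the bunches of $T_2$ that contain an end of $\Pi_2$, and do the
same for $Y$ and $\Pi_1$. This costs at most $4\mu$ leaves. A bunch
containing neither end of a path lies in one of its blocks.
\end{proof}

\subsection{Representatives}

Direct the two paths from left to right. For $z\in X\cup Y$, let $p(z)$ be
the vertex of $\Pi_1$ from which the block containing $z$ hangs, and let
$q(z)$ be the corresponding vertex of $\Pi_2$. We call $\Pi_1$ the
\emph{own path} of the leaves in $X$, and $\Pi_2$ the own path of the
leaves in $Y$. If $x\in X$ and $y\in Y$, then $p(x)\ne p(y)$, because the
block at $p(y)$ contains a large bunch and the block at $p(x)$ has at most
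$s$ leaves. Similarly $q(x)\ne q(y)$.

For $x\in X$, let $H^+(x)$ be the branch of $T_1$ containing $x$ that is
obtained by deleting the edge of $\Pi_1$ immediately to the left of
$p(x)$. Define $H^-(x)$ in the same way from the edge immediately to the
right. Put
\[
\mcb^\pm(x)\coloneqq(H^\pm(x),C(x)),\qquad
a(x)\coloneqq r(\mcb^+(x)),\qquad b(x)\coloneqq r(\mcb^-(x)).
\]
Make the same definitions for $Y$, with the trees interchanged. The values
of $a$ and $b$ lie in $\{1,\dots,k\}$. Among leaves with the same bunch,
$a$ is non-increasing and $b$ is non-decreasing along their own path.

A \emph{cell} is a maximal set of leaves of $X\cup Y$ with the same bunch
and the same pair $(a,b)$. By monotonicity, there are at most $2k$ cells
in each bunch, and at most $4k^9$ in all. Discard the cells with fewer
than $n/k^{11}$ leaves, losing at most $4\mu$ leaves. Each remaining cell
lies in the box $\mcb^+$ of its leftmost leaf and in the box $\mcb^-$ of
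its rightmost leaf. So it has $a,b>k/3$ by Lemma~\ref{lem:third}.

A remaining cell \emph{dominates} another in the same bunch if both of its
values $a,b$ are at least as large. From each remaining cell that is not
dominated by another, choose one leaf as its \emph{representative}. Each
such cell meets at least $n/(k^{11}s)>4k^9$ blocks of its own path. We may
therefore arrange that no two representatives in $X$ have the same $p$,
and no two in $Y$ have the same $q$. If $z$ and $z'$ are representatives
with the same bunch, and $z$ comes first on their own path, then
\begin{equation}\label{eq:stairs}
a(z)>a(z')\qquad\text{and}\qquad b(z)<b(z').
\end{equation}

Assign each remaining cell to a representative whose cell equals or
dominates it. Let $U(z)$ be the union of the cells assigned to $z$, and
put $w(z)\coloneqq|U(z)|$. For a set of representatives, $w$ denotes the
sum of these weights. The leftmost leaf $u$ of $U(z)$ has $a(u)\le a(z)$,
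and $\mcb^+(u)$ contains $U(z)$. The mirror statement holds for $b$. Hence
Lemma~\ref{lem:blocks} gives
\begin{equation}\label{eq:weight}
n/k^{11}\le w(z)\le D(a(z),b(z))+s2^{a(z)+b(z)}.
\end{equation}

For representatives $z,z'$ with different bunches, let $\mcb(z,z')$ be the
box of $z$ that points away from $z'$. That is, it is $\mcb^+(z)$ if the
block of $z'$ comes before the block of $z$ on the own path of $z$, and
$\mcb^-(z)$ otherwise. \emph{The boxes $\mcb(z,z')$ and $\mcb(z',z)$ are
parallel.} Indeed, if $z,z'\in X$, then their branches in $T_1$ point away
from each other, and their bunches are disjoint. The same holds for
$z,z'\in Y$. If $z\in X$ and $z'\in Y$, then $C(z')$ lies in the block at
$p(z')$, which is outside the chosen branch $H^\pm(z)$, and the situation
in $T_2$ is symmetric. In particular,
\begin{equation}\label{eq:pair}
r(\mcb(z,z'))+r(\mcb(z',z))\le k .
\end{equation}

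Call a representative \emph{exceptional} if $a+b>k$. If $x,x'\in X$ are
exceptional, have different bunches, and $p(x)<p(x')$, then
\eqref{eq:pair} gives $b(x)\le k-a(x')<b(x')$. So at most $k$ bunches of
each tree contain exceptional representatives. Discard all representatives
in these bunches, losing weight at most $2k\mu$, and let $Z$ be the set of
those that remain. We have
\begin{equation}\label{eq:total}
n\le w(Z)+O(n/k).
\end{equation}
For $z\in Z$, the last term of \eqref{eq:weight} is at most $2.08^k$, so
Lemma~\ref{lem:numbers}(ii) gives
$\gamma^{a(z)+b(z)}\ge\gamma^k/(2k^{11})$. Putting
$\lambda\coloneqq\lceil10\log k\rceil$, we obtain
\begin{equation}\label{eq:sum}
k-\lambda\le a(z)+b(z)\le k\qquad(z\in Z).
\end{equation}

\begin{lem}\label{lem:between}
Let $x,x'\in Z\cap X$ have different bunches, and let $y\in Z\cap Y$. If
$p(x)<p(y)<p(x')$, then $q(y)$ lies between $q(x)$ and $q(x')$.
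\end{lem}

\begin{proof}
Otherwise $\mcb(y,x)=\mcb(y,x')$, and this box is parallel to both
$\mcb^-(x)$ and $\mcb^+(x')$, which are parallel to each other. All three
boxes have $r>k/3$, contradicting Proposition~\ref{prop:join}.
\end{proof}

Call $Z'\subseteq Z$ \emph{consistent} if, for all $x\in Z'\cap X$ and
$y\in Z'\cap Y$, we have $p(x)<p(y)$ exactly when $q(x)<q(y)$. Subsets of
$Z\cap X$ and subsets of $Z\cap Y$ are trivially consistent.

\begin{lem}\label{lem:consistent}
Let $i,j\ge1$. If $Z'$ is consistent, and $b(z)\ge i$ and $a(z)\ge j$ for
all $z\in Z'$, then
\[
w(Z')\le\sum_{t=i}^{k+1-j}d_t+\frac nk .
\]
\end{lem}

\begin{proof}
Compare two members of $Z'$ by the positions of their blocks along the own
path of either one. This is well defined by consistency. It is a linear
order, because among any three members, two have the same own path, and
all three comparisons can be read on that path.

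A \emph{cut} is a partition of $Z'$ into a non-empty initial segment and a
non-empty final segment. A cut immediately before or after $x\in X$ is a
split of $T_1|Z'$, given by an edge of $\Pi_1$ at $p(x)$. Similarly, a cut
next to a member of $Y$ is a split of $T_2|Z'$. Divide $Z'$ into
\emph{runs}, which are the maximal intervals contained in $X$ or in $Y$.
The cuts between runs are splits of both restricted trees, and the
corresponding edges divide each of these trees into one piece for each
run. Let $S$ be the ordered tree on $Z'$ formed by joining, at these
edges, the pieces of $T_2|Z'$ for the runs in $X$ and the pieces of
$T_1|Z'$ for the runs in $Y$.

Every chain of $S$ is a chain of both $T_1$ and $T_2$. To see this, let
$z<z'$ be consecutive in the chain. We need an edge in each tree that
separates the part of the chain up to $z$ from the part starting at $z'$.
If $z$ and $z'$ are in different runs, a cut between runs provides both
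edges. Suppose that they are in the same run, say in $X$. The cut
immediately after $z$ provides the edge of $T_1$. The separating edge of
$S$ is on the path from $z$ to $z'$, so it belongs to a piece taken from
$T_2|Z'$, where it induces the same split of $Z'$.

We now verify \eqref{eq:adm} for a chain $W$ of $S$ with leaves
$z_1<\dots<z_m$, where $m\ge2$. A bunch that meets $W$ either contains $W$
or meets it in one side of a split of $W$.

\emph{Case 1: $C(z_1)=C(z_m)$.} This bunch contains at least $m-1$ leaves
of $W$. By \eqref{eq:stairs}, $a(z_m)\le a(z_1)-(m-2)$. Hence
$b(z_1)+(m-2)+a(z_m)\le a(z_1)+b(z_1)\le k$.

\emph{Case 2: $C(z_1)\ne C(z_m)$.} There are indices $e<f$ such that
$W\cap C(z_1)=\{z_1,\dots,z_e\}$ and $W\cap C(z_m)=\{z_f,\dots,z_m\}$. The
boxes $\mcb^-(z_e)$ and $\mcb^+(z_f)$, together with the single leaves
$z_{e+1},\dots,z_{f-1}$, are parallel. Since $\{z_e,\dots,z_f\}$ is an
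agreement set, Proposition~\ref{prop:join} gives
$b(z_e)+(f-e-1)+a(z_f)\le k$. By \eqref{eq:stairs}, we have
$b(z_1)\le b(z_e)-(e-1)$ and $a(z_m)\le a(z_f)-(m-f)$, and \eqref{eq:adm}
follows.

The lemma now follows from Corollary~\ref{cor:weighted} and
\eqref{eq:weight}, since $4k^9\cdot2.08^k\le n/k$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For every $k\ge1$ we have $N(k)\ge P_k$, and as $k\to\infty$,
\[
N(k)\le\Bigl(1+O\Bigl(\frac{\log k}{\sqrt k}\Bigr)\Bigr)P_k .
\]
\end{thm}

\begin{proof}
The lower bound is part of Theorem~\ref{thm:cat}. For the upper bound, we
may restrict an extremal pair of trees to $\min\{N(k),2P_k\}$ leaves. It
therefore suffices to prove that $n\le P_k+O(E)$ under
\eqref{eq:standing}, where $E\coloneqq\lambda P_k/\sqrt k$. By
\eqref{eq:total}, it is enough to prove this bound for $w(Z)$. Note that
$n/k=O(E)$, and that any $O(\lambda)$ of the numbers $d_t$ have sum $O(E)$
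by Lemma~\ref{lem:numbers}(i).

If $Z\cap X$ lies in at most one bunch, then its weight is at most $\mu$,
and we finish by applying Lemma~\ref{lem:consistent} to $Z\cap Y$ with
$i=j=1$. The same holds with $X$ and $Y$ interchanged. Otherwise, choose
$x^-\in Z\cap X$ with the smallest value of $b$, and then choose
$x^+\in(Z\cap X)\setminus C(x^-)$ with the smallest value of $a$. Put
$h_X=\max\{b(x^-),a(x^+)\}$. Define $y^-$, $y^+$ and $h_Y$ in the same way
from $Z\cap Y$. By symmetry, we may assume that $h_X\le h_Y$. Put
\[
h\coloneqq\min\{h_X,\lfloor k/2\rfloor\},\qquad G\coloneqq d_1+\dots+d_h .
\]
Let $Z_0$ be obtained from $Z$ by removing the representatives in the four
bunches $C(x^\pm)$ and $C(y^\pm)$. This costs weight at most $4\mu$. On
$Z_0\cap X$, either $a\ge h$ throughout or $b\ge h$ throughout, and the
same is true on $Z_0\cap Y$. Call $z\in Z_0$ \emph{inner} if both $a(z)$
and $b(z)$ exceed $h+\lambda$, and \emph{outer} otherwise.

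\medskip\noindent\emph{Outer representatives.}
Suppose that $b\ge h$ on $Z_0\cap X$; the other case is symmetric. By
\eqref{eq:sum}, the members of $Z_0\cap X$ with $a\le h+\lambda$ have
$b\ge k-h-2\lambda$. By Lemma~\ref{lem:consistent}, their weight is at
most
\[
\sum_{t=k-h-2\lambda}^{k}d_t+\frac nk=G+O(E).
\]
The members with $b\le h+\lambda$ have $b\ge h$ and $a\ge k-h-2\lambda$.
Their weight is at most $\sum_{t=h}^{h+2\lambda+1}d_t+n/k=O(E)$. The same
argument applies to $Y$. So the outer representatives have total weight at
most $2G+O(E)$.

\medskip\noindent\emph{Inner representatives.}
We show that these form a consistent set, after reversing $\Pi_2$ if
necessary. Reversal interchanges $a$ and $b$ on $Y$, and does not change
which representatives are inner. We may assume that there is an inner
$y\in Y$. Then $2h+2\lambda<k$ by \eqref{eq:sum}, so $h=h_X$.

If $p(y)<p(x^-)$, then $r(\mcb(x^-,y))=a(x^-)\ge k-\lambda-h$, while
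$r(\mcb(y,x^-))>h+\lambda$. This contradicts \eqref{eq:pair}. Hence
$p(x^-)<p(y)$, and similarly $p(y)<p(x^+)$. By Lemma~\ref{lem:between},
$q(y)$ lies between $q(x^-)$ and $q(x^+)$. Direct $\Pi_2$ so that
$q(x^-)<q(x^+)$. Then $q(x^-)<q(y)<q(x^+)$ for every inner $y\in Y$.

Now let $x\in X$ and $y\in Y$ be inner. If $p(x)<p(y)$, then
Lemma~\ref{lem:between}, applied to $x$ and $x^+$, gives $q(x)<q(y)$. If
$p(x)>p(y)$, the same lemma, applied to $x^-$ and $x$, gives $q(x)>q(y)$.
This proves consistency. By Lemma~\ref{lem:consistent}, the inner
representatives have weight at most
\[
\sum_{t=h+1}^{k-h}d_t+\frac nk=P_k-2G+\frac nk .
\]
Adding the bounds for the outer and inner representatives gives
$w(Z)\le P_k+O(E)$.
\end{proof}

\begin{cor}
Let $\kappa(n)\coloneqq\min\{k\colon P_k\ge n\}$. For all sufficiently
large $n$,
\[
\kappa(n)-1\le\mast(n)\le\kappa(n).
\]
Moreover, $\mast(n)=\kappa(n)$ for all $n$ outside a set of natural
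density zero. In particular, $\mast(n)=\log_{1+\sqrt2}n+O(1)$.
\end{cor}

\begin{proof}
Let $k=\kappa(n)$. Then $n\le P_k\le N(k)$, and for large $k$ we have
$N(k-2)<P_{k-1}<n$. So $\mast(n)\in\{k-1,k\}$, and the smaller value
occurs only when $P_{k-1}<n\le N(k-1)$. This interval contains
$o(P_{k-1})$ integers, and the Pell numbers grow geometrically.
\end{proof}

We have not been able to remove the error term in Theorem~\ref{thm:main}.
The equality $N(k)=P_k$ is trivial for $k\le2$. It also holds for $k=3$,
since any two trees on six leaves agree on four of them~\cite{bd}.
Together with Theorems~\ref{thm:cat} and~\ref{thm:main}, this suggests
that one of the two trees in an extremal pair can always be taken to be a
caterpillar.

\begin{conj}
For every $k\ge1$ we have $N(k)=P_k$. Equivalently, $\mast(n)=\kappa(n)$
for every $n$.
\end{conj}

\begin{thebibliography}{9}

\bibitem{bd}
H.-J. Bandelt and A.~Dress.
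Reconstructing the shape of a tree from observed dissimilarity data.
\emph{Adv. in Appl. Math.} 7 (1986), 309--343.

\bibitem{currie}
B.~Currie, \'E.~Czabarka, M.~Fischer, H.~Simmons, L.~Sz\'ekely and K.~Wicke.
On agreement subtrees in multiple phylogenetic trees.
arXiv:2607.12778 (2026).

\bibitem{es35}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{es61}
P.~Erd\H{o}s and G.~Szekeres.
On some extremum problems in elementary geometry.
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 3--4 (1960/61), 53--62.

\bibitem{kkm}
E.~Kubicka, G.~Kubicki and F.~R. McMorris.
On agreement subtrees of two binary trees.
\emph{Congr. Numer.} 88 (1992), 217--224.

\bibitem{markin}
A.~Markin.
On the extremal maximum agreement subtree problem.
\emph{Discrete Appl. Math.} 285 (2020), 612--620. arXiv:1812.06951.

\bibitem{mt}
D.~M. Martin and B.~D. Thatte.
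The maximum agreement subtree problem.
\emph{Discrete Appl. Math.} 161 (2013), 1805--1817. arXiv:1201.5168.

\bibitem{ss}
M.~Steel and L.~A. Sz\'ekely.
An improved bound on the maximum agreement subtree problem.
\emph{Appl. Math. Lett.} 22 (2009), 1778--1780. arXiv:0903.3386.

\end{thebibliography}

\end{document}
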